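# Time-inconsistent linear–quadratic control with convex constraints and a random interest rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness of the open-loop equilibrium, on any horizon, for a class of scalar-state time-inconsistent linear–quadratic problems with random coefficients. The constraint may be any random closed convex set, and the risk tolerance any nondecreasing Lipschitz function of the state. This extends the main theorem of Hu, Huang and Li, which treats the mean–variance model with a cone, linear risk tolerance and a deterministic interest rate. We also answer a question of T. Wang on random interest rates with state-dependent risk aversion. There is a unique equilibrium if the expected accumulation factor has bounded volatility, and there may be none if the rate is merely bounded.

## 1. The problem

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and write $E_t=E[\,\cdot\mid\mathcal F_t]$. Let $\mathbb H^2$ be the space of progressive processes with $E\int_0^T|f|^2dt<\infty$. Let $\mathbb S^2$ be the space of continuous adapted processes with $E\sup_t|f_t|^2<\infty$. For processes, "a.e." refers to $dt\otimes d\mathbb P$.

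The state $X$ is scalar and the control $u$ is $\mathbb R^l$-valued:
$$dX=(AX+B'u+b)\,ds+(CX+Du+\sigma)'dW,\qquad X_0=x_0. \tag{1}$$
The cost at time $t$ is
$$J_t(u)=\tfrac12E_t\Big[\int_t^T(QX^2+u'Ru)\,ds+GX_T^2\Big]-\tfrac h2(E_tX_T)^2-\gamma_t(X_t)E_tX_T. \tag{2}$$

The following assumptions hold throughout.

- $A,B,C,D,Q,R$ are bounded and progressive, $R$ is symmetric, and $b,\sigma\in\mathbb H^2$.
- $G$ is bounded and $\mathcal F_T$-measurable, and $h\in\mathbb R$.
- $\gamma_\cdot(x)\in\mathbb S^2$ for each $x$, and $\gamma$ is Lipschitz in $x$ uniformly in $(t,\omega)$.
- The sets $K_t(\omega)\subset\mathbb R^l$ are closed, and $\mathcal K=\{u\in\mathbb H^2:u_t\in K_t\text{ a.e.}\}$ is nonempty.

Following [1], we call $u\in\mathcal K$ an **equilibrium** if for every $t\in[0,T)$ and $v\in\mathcal K$, along every sequence $\varepsilon\downarrow0$,
$$\liminf\ \varepsilon^{-1}\big[J_t\big(u+(v-u)1_{[t,t+\varepsilon)}\big)-J_t(u)\big]\ge0\quad\text{a.s.}$$
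As in [2, 3, 5], controls are square integrable. The smaller class used in [1] is discussed at the end of Section 6.

The **mean–variance model** is the special case
$$dX=(rX+\theta'u)\,ds+u'dW,\qquad J_t(u)=\tfrac12\operatorname{Var}_t(X_T)-\gamma_t(X_t)E_tX_T. \tag{MV}$$

Define $(\psi,\chi)\in\mathbb S^2\times\mathbb H^2$ and $\lambda$ by
$$d\psi=-(A\psi+C'\chi)\,ds+\chi'dW,\quad\psi_T=1,\qquad\lambda=\psi B+D'\chi.$$
Put $\Phi_{t,s}=\exp\int_t^sA$. If $C=0$, then $\psi_t=E_t\Phi_{t,T}$, so $\psi$ and $1/\psi$ are bounded. In (MV), $\psi$ is the expected accumulation factor of the bank account and $\chi$ is its volatility. If $A$ is deterministic, then $\chi=0$.

## 2. Previous results and new results

### Previous results

- Hu, Jin and Zhou [2, 3] proved existence and uniqueness for unconstrained (MV) with random $\theta$, deterministic $r$, and $\gamma(x)=\mu_1x+\mu_2$, $\mu_1\ge0$. They also solved the unconstrained problem (1)–(2) with deterministic coefficients, under structural conditions.
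- Hu, Huang and Li [1] characterized equilibria under a convex constraint when $A$ is deterministic. Their existence and uniqueness theorems concern (MV) with a fixed convex cone, deterministic $r$, $\gamma(x)=\mu x$ and $x_0>0$.
- Wei and Wang [4] and Wang [5] obtained existence and uniqueness for unconstrained (MV) with random $r$ and constant $\gamma$. Wang [5] explicitly leaves open the case of random $r$ with state-dependent risk aversion.
- Hamaguchi [6] solved general flows of forward–backward equations with random coefficients on small time intervals.

### New results

We use three hypotheses.

**(H1)** $C=0$, $Q\ge0$ and $R\succeq0$. For some $\delta>0$, $G\ge\delta$ and $R+D'D\succeq\delta I$.

**(H2)** Each $K_t(\omega)$ is convex, and $\gamma$ is nondecreasing in $x$.

**(H3)** Either (a) $\lambda=D'\vartheta$ for a bounded process $\vartheta$, or (b) $A$ is deterministic and $h\le G$.

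In both cases of (H3), $\lambda$ is bounded. If $C=0$ and $D'D\succeq\delta I$, then (a) says exactly that $D'\chi$ is bounded.

**Theorem 1.** *Under (H1)–(H3), for every $T>0$ and $x_0\in\mathbb R$ there is exactly one equilibrium. The equilibria starting from $x_0>\tilde x_0$ satisfy $X_t>\tilde X_t$ for all $t$, a.s., and*
$$E\Big[\sup_t|X_t-\tilde X_t|^2+\int_0^T|u-\tilde u|^2dt\Big]\le c\,|x_0-\tilde x_0|^2,$$
*where $c$ does not depend on $K,b,\sigma$ or the initial states.*

**Corollary 2.** *In (MV), assume (H2) and that $\chi$ is bounded. Then there is a unique equilibrium.*

*Suppose also that $K$ is a fixed closed convex cone, $\gamma(x)=\mu x$ with $\mu\ge0$, and $x_0>0$. Then $X>0$ and $u=\phi X$, where*
$$\begin{aligned}
\phi&=M^{-1}\operatorname{Proj}_K\big((N+\mu)(\psi\theta+\chi)-M\theta-U^M\big),\\
dM&=-\big[2rM+(M\theta+U^M)'\phi\big]ds+(U^M)'dW,\qquad M_T=1,\\
dN&=-\big[rN+(N\theta+U^N)'\phi\big]ds+(U^N)'dW,\qquad N_T=1,
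\end{aligned}$$
*and $M$, $1/M$ and $N$ are positive and bounded.*

For deterministic $r$ we have $M=\psi N$. Then $\phi=M^{-1}\operatorname{Proj}_K(\mu\psi\theta-U^M)$, which is the formula of [1].

The process $\chi$ is bounded whenever $r$ has a bounded Malliavin derivative $\mathcal Dr$. Indeed, the Clark–Ocone formula gives $\chi_t=E_t[\Phi_{t,T}\int_t^T\mathcal D_tr_s\,ds]$. A Vasicek rate with a cap and a floor is an example. The hypothesis on $\chi$ cannot be omitted.

**Theorem 3.** *For every $\bar r>0$ and all sufficiently large $\mu$, there is a model (MV) with*
$$d=1,\quad T=4,\quad K=\mathbb R,\quad\gamma(x)=\mu x,\quad0\le r\le\bar r,\quad0\le\theta\le1$$
*that has no equilibrium for any $x_0\ne0$.*

Corollary 2 and Theorem 3 answer the question in [5]. To my knowledge, Theorem 1 is also new for deterministic $A$: it allows non-conic random constraints, nonlinear $\gamma$ and random running costs, with no smallness condition. Section 6 shows that existence can fail without convexity of $K$, monotonicity of $\gamma$, a scalar state, or $C=0$.

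We do not treat jumps or unbounded coefficients. Theorem 1 does not cover the cases of [2–5] in which $C\ne0$ or $\lambda$ is unbounded.

**Method.** We solve a monotone variational inequality on short intervals and paste the solutions. The monotonicity computation is of the type used in [7]. Pasting by a priori bounds on difference quotients follows Ma, Wu, Zhang and Zhang [8].

With a random rate there are two backward components, and their difference quotients solve a coupled quadratic system. Two observations reduce it to a scalar estimate. The ratio of the two components is bounded, because ordered states stay ordered. After division by $\psi$, the term coming from $\gamma$ has a sign.

## 3. The first-order condition

For a control $u$, set $Y_s=E_sX_T$ and let $(P,Z)\in\mathbb S^2\times\mathbb H^2$ solve
$$dP=-(AP+C'Z+QX)\,ds+Z'dW,\qquad P_T=GX_T. \tag{3}$$
Define
$$\zeta=hY+\gamma(X)\in\mathbb S^2,\qquad\Lambda=BP+D'Z+Ru-\lambda\zeta. \tag{4}$$
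Consider the condition
$$\Lambda'(v-u)\ge0\quad\text{a.e., for every }v\in\mathcal K. \tag{VI}$$
The next lemma adapts the characterizations in [1, 3, 5].

**Lemma 4.** *If the sets $K_t$ are convex, every equilibrium satisfies (VI). If (H1) holds and $\lambda$ is bounded, every $u\in\mathcal K$ satisfying (VI) is an equilibrium.*

*Proof.* Fix $t$ and $v$. Put $w=(v-u)1_{[t,t+\varepsilon)}$ and $\|w\|^2=E_t\int_t^{t+\varepsilon}|w|^2ds$. Let $x$ be the resulting change in the state, so that $x_t=0$. Itô's formula gives
$$E_t\Big[GX_Tx_T+\int_t^TQXx\,ds\Big]=E_t\int_t^Tw'(BP+D'Z)\,ds,\qquad E_tx_T=E_t\int_t^Tw'\lambda\,ds.$$
The stochastic integrals are martingales, since their integrands are sums of products of an $\mathbb S^2$ process and an $\mathbb H^2$ process. Expanding (2), we obtain
$$J_t(u+w)-J_t(u)=E_t\int_t^{t+\varepsilon}w_s'\big[\Lambda_s+\lambda_s(\zeta_s-\zeta_t)\big]ds+\mathcal Q(w), \tag{5}$$
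where
$$\mathcal Q(w)=\tfrac12E_t\Big[\int_t^T(Qx^2+w'Rw)\,ds+Gx_T^2\Big]-\tfrac h2(E_tx_T)^2.$$

*Necessity.* Let $c_0$ be any constant such that $\mathcal Q(w)\le(c_0+o(1))\|w\|^2$ as $\varepsilon\downarrow0$, with a deterministic $o(1)$. Standard SDE estimates provide one.

If $f$ is progressive and $E\int_0^T|f|\,ds<\infty$, the Lebesgue differentiation theorem for Bochner integrals gives
$$\varepsilon^{-1}E_t\int_t^{t+\varepsilon}f_s\,ds\to f_t\quad\text{in }L^1(\mathbb P),\text{ for a.e. }t.$$
Apply this to $(v-u)'(BP+D'Z+Ru)$, to $(v-u)'\lambda$ and to $|v-u|^2$, and pass to an a.s. convergent subsequence. Since $\zeta_t$ is $\mathcal F_t$-measurable, (5) shows that an equilibrium satisfies
$$\Lambda'(v-u)+c_0|v-u|^2\ge0\quad\text{a.e.} \tag{6}$$
Convexity has not been used so far. When it holds, replace $v$ by $u+(v-u)/n$, multiply by $n$ and let $n\to\infty$. This gives (VI).

*Sufficiency.* Suppose $dx=(Ax+B'w)ds+(Dw)'dW$, $x_t=\eta$ and $\varepsilon\le1$. Itô's formula and the Cauchy–Schwarz inequality give
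$$E_tx_{t+\varepsilon}^2\ge\eta^2+\|Dw\|^2-c\sqrt\varepsilon\,(\eta^2+\|w\|^2). \tag{7}$$
Here $\eta=0$, $x_T=\Phi_{t+\varepsilon,T}\,x_{t+\varepsilon}$, and $(E_tx_T)^2\le c\varepsilon\|w\|^2$. So (H1) gives $\mathcal Q(w)\ge c_1\|w\|^2$ for small $\varepsilon$, with $c_1>0$. By (5), (VI) and Young's inequality,
$$\varepsilon^{-1}\big[J_t(u+w)-J_t(u)\big]\ge-c\,E_t\sup_{t\le s\le t+\varepsilon}|\zeta_s-\zeta_t|^2.$$
For every $t$, the right side tends to $0$ a.s. by conditional dominated convergence. ∎

## 4. Proof of Theorem 1

Assume (H1)–(H3). For $\xi\in L^2(\mathcal F_t)$, let $\mathcal P(t,\xi)$ be the problem of finding an admissible control on $[t,T]$ that satisfies (VI) there, with $X_t=\xi$. If $u$ solves $\mathcal P(t,\xi)$, its restriction to $[s,T]$ solves $\mathcal P(s,X_s)$.

Given two initial states and two controls, we write $\eta,w,x,y,p,z$ for the differences of $\xi,u,X,Y,P,Z$. The other differences are $\Delta\Lambda$ and $\Delta\zeta$. For two solutions, adding the two variational inequalities gives
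$$w'\Delta\Lambda\le0\quad\text{a.e.} \tag{8}$$

For $\kappa\ge1$, call $t$ **$\kappa$-good** if $\mathcal P(t,\xi)$ has a unique solution for every $\xi\in L^2(\mathcal F_t)$, and any two such solutions satisfy
$$p_t\eta\ge\kappa^{-1}\eta^2,\qquad|p_t|+|y_t|\le\kappa|\eta|\quad\text{a.s.} \tag{9}$$
Since $p_T=G\eta$ and $y_T=\eta$, the time $T$ is $\kappa$-good for large $\kappa$.

### 4.1. The local step

**Lemma 5.** *For each $\kappa$ there are $\varepsilon_\kappa>0$ and $\kappa'$ with the following property. If $t_1$ is $\kappa$-good and $0\le t_1-t\le\varepsilon_\kappa$, then $t$ is $\kappa'$-good, and any two solutions starting at $t$ satisfy*
$$E_t\Big[\sup_{[t,t_1]}x^2+\int_t^{t_1}|w|^2ds\Big]\le\kappa'\eta^2. \tag{10}$$

*Proof.* Constants in this proof may depend on $\kappa$. Let $I=[t,t_1]$ and $\varepsilon=t_1-t\le1$.

Given $\xi$ and $u\in\mathbb H^2(I)$, solve the state equation on $I$. Continue the control after $t_1$ by the solution of $\mathcal P(t_1,X_{t_1})$. Then (3)–(4) define $\Lambda=\Lambda(\xi,u)\in\mathbb H^2(I)$.

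Let $\mathcal K_I$ be the set of admissible controls on $I$. It is nonempty, closed and convex. Solving $\mathcal P(t,\xi)$ is equivalent to finding $u\in\mathcal K_I$ with
$$E\int_I\Lambda(\xi,u)'(v-u)\,ds\ge0\quad\text{for all }v\in\mathcal K_I. \tag{11}$$
Indeed, (11) implies the pointwise inequality: use the test control equal to $v$ where $\Lambda'(v-u)<0$, and to $u$ elsewhere.

Take two arbitrary pairs $(\xi,u)$ and $(\tilde\xi,\tilde u)$. Put $V=\eta^2+\|w\|^2$, where $\|w\|^2=E_t\int_I|w|^2ds$. Standard estimates for linear SDEs and BSDEs, together with (9) at $t_1$, give
$$E_t\sup_I\big(x^2+y^2+p^2+|\Delta\zeta|^2\big)+\|z\|^2+\|\Delta\Lambda\|^2\le cV. \tag{12}$$
Itô's formula for $px$ gives
$$p_t\eta+E_t\int_Iw'\Delta\Lambda\,ds=E_t\Big[p_{t_1}x_{t_1}+\int_I\big(Qx^2+w'Rw-w'\lambda\,\Delta\zeta\big)ds\Big].$$
By (12), the term containing $\lambda$ has absolute value at most $c\sqrt\varepsilon\,V$. Also $p_{t_1}x_{t_1}\ge\kappa^{-1}x_{t_1}^2$. Using (7) and (H1), we get
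$$p_t\eta+E_t\int_Iw'\Delta\Lambda\,ds\ge\big(\kappa^{-1}\min(1,\delta)-c\sqrt\varepsilon\big)V\ge c_2V, \tag{13}$$
with $c_2>0$, provided $\varepsilon\le\varepsilon_\kappa$.

For $\eta=0$, (12) and (13) say that $u\mapsto\Lambda(\xi,u)$ is Lipschitz and strongly monotone on $\mathbb H^2(I)$. Hence $u\mapsto\operatorname{Proj}_{\mathcal K_I}(u-a\Lambda(\xi,u))$ is a contraction for small $a>0$. Its fixed point is the unique solution of (11).

For two solutions, (8), (12) and (13) give
$$c_2V\le p_t\eta\le c|\eta|\sqrt V.$$
Thus $V\le c\eta^2$. Now (9) and (10) follow from this display and (12). ∎

### 4.2. The a priori bound

**Lemma 6.** *There is a constant $\kappa_*$, depending only on the data and not on $K,b,\sigma$, with the following property. Suppose that for some $\kappa$ every $s\in[t,T]$ is $\kappa$-good. Then $t$ is $\kappa_*$-good. Moreover, for two solutions starting at $t$, a.s. on $\{\eta\ne0\}$ the process $x$ has no zero in $[t,T]$.*

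*Proof.* Constants $c_\kappa$ may depend on $\kappa$. Constants $c$ do not.

Take two solutions starting at $t$. By restriction and continuity, (9) holds for $(x_s,p_s,y_s)$ simultaneously for all $s\in[t,T]$. On $\{\eta=0\}$ we have $p_t=y_t=0$, so we work on the $\mathcal F_t$-measurable event $\{\eta\ne0\}$. Put
$$\tau_n=\inf\{s\ge t:|x_s|\le1/n\}\wedge T,\qquad\tau=\lim_n\tau_n.$$
On $[t,\tau)$ define
$$m=\frac p{\psi x},\qquad j=\frac{h\psi y}p,\qquad\phi=\frac wx,\qquad\ell=\frac{\gamma(X)-\gamma(\tilde X)}x.$$
Then $c_\kappa^{-1}\le m\le c_\kappa$, $|j|\le c_\kappa$ and $0\le\ell\le c$.

**Step 1: an equation for $m$.** With $\nu=D\phi+\chi/\psi$, we have
$$d(\psi x)=\psi x\,\big(\psi^{-1}\lambda'\phi\,ds+\nu'dW\big).$$
Let $U'dW$ be the martingale part of $m$ on the intervals $[t,\tau_n]$. Comparing $p=m\psi x$ with (3) gives $z=\psi x(U+m\nu)$ and
$$dm=-\Big(Am+\frac Q\psi+\frac m\psi\lambda'\phi+U'\nu\Big)ds+U'dW. \tag{14}$$
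Substitution in (4) gives $\Delta\Lambda=x(S\phi-q)$, where
$$S=R+\psi mD'D\succeq\delta\min(1,\psi m)I,\qquad q=\big(\ell+(j-1)m\big)\lambda-\psi D'U.$$
So (8) becomes $\phi'S\phi\le\phi'q$.

Set $\Gamma=\phi\phi'/(\phi'q)$ if $\phi\ne0$, and $\Gamma=0$ otherwise. Then
$$\phi=\Gamma q,\qquad0\preceq\Gamma\preceq S^{-1}.$$
The last inequality follows from $(v'\phi)^2\le(v'S^{-1}v)(\phi'S\phi)$. Inserting $\phi=\Gamma q$ in (14) yields
$$dm=-f\,ds+U'(dW-\beta\,ds), \tag{15}$$
where
$$f=Am+\frac Q\psi+\alpha\big(\ell+(j-1)m\big),\qquad\alpha=\frac m\psi\lambda'\Gamma\lambda\ge0,\qquad\beta=\nu-mD\Gamma\lambda.$$

**Step 2: $x$ does not vanish.** The preliminary bounds give
$$|f|\le c_\kappa,\qquad|\phi|\le c_\kappa(1+|U|),\qquad|\beta|\le c_\kappa(1+|U|+|\chi|).$$
So the drift of $m$ is bounded in absolute value by $c_\kappa(1+|U|^2+|\chi|^2)$. The martingale $\int\chi'dW=\psi-\psi_0+\int A\psi\,ds$ is bounded, hence BMO.

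Extend $U$ and $\beta$ by zero outside $[t,\tau)$. Apply Itô's formula to $e^{am}$ up to $\tau_n$, with $a=2c_\kappa+2$, and let $n\to\infty$. Since $m$ is bounded, for every stopping time $\varsigma$ with values in $[t,T]$ we get
$$E_\varsigma\int_\varsigma^T|U|^2ds\le c_\kappa\Big(1+E_\varsigma\int_\varsigma^T|\chi|^2ds\Big)\le c_\kappa.$$
Hence $\int\beta'dW$ is BMO, and $\int_t^\tau|\phi|^2ds<\infty$ a.s. For $s<\tau$,
$$x_s=\eta\exp\Big(\int_t^s\big(A+B'\phi-\tfrac12|D\phi|^2\big)dv+\int_t^s(D\phi)'dW\Big).$$
This has a nonzero limit at $\tau$. Therefore $\tau=T$, and $x$ has the sign of $\eta$ on all of $[t,T]$.

**Step 3: bounds on $j$ and $\alpha$ independent of $\kappa$.** By symmetry, consider the event $\{\eta>0\}$. There $x>0$, so $y_s=E_sx_T>0$ and
$$p_s=E_s\Big[\Phi_{s,T}Gx_T+\int_s^T\Phi_{s,v}Q_vx_v\,dv\Big]\ge\delta e^{-T\|A\|_\infty}y_s.$$
Consequently
$$0<y/p\le c,\qquad|j|\le c. \tag{16}$$
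Under (H3)(b), the same formula gives $p\ge h\psi y$, so $j\le1$.

The lower bound on $S$ always gives $\alpha\le c(1+m)$. Also $S\succeq\psi mD'D$ implies $\psi m\,DS^{-1}D'\preceq I$. Under (H3)(a), it follows that $\alpha\le|\vartheta|^2/\psi^2\le c$. In both cases,
$$0\le\alpha\le c(1+m),\qquad\alpha(j-1)^+\le c. \tag{17}$$

**Step 4: bounds on $m$ independent of $\kappa$.** The stochastic exponential of a continuous BMO martingale is a uniformly integrable martingale [9, Theorem 2.3]. So $W-\int\beta\,ds$ is a Brownian motion under an equivalent measure $\mathbb Q$. By (15), $m+\int f\,ds$ is a bounded $\mathbb Q$-martingale. Also $m_T=G$.

By (17), $f\le c(1+m)$. Thus $e^{cs}(1+m_s)$ is a $\mathbb Q$-submartingale, and
$$1+m\le e^{cT}(1+\|G\|_\infty).$$
Now (17) gives $\alpha\le c$. Since $Q\ge0$ and $\alpha\ell\ge0$, (16) implies $f\ge-cm$. Thus $e^{-cs}m_s$ is a $\mathbb Q$-supermartingale, and
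$$m\ge\delta e^{-cT}.$$
As $p_t=\psi_tm_t\eta$, these two bounds and (16) prove (9) with a constant $\kappa_*$ independent of $\kappa$. ∎

### 4.3. Conclusion

The time $T$ is $\kappa_*$-good, after enlarging $\kappa_*$ if necessary. Suppose every time in $[t_1,T]$ is $\kappa_*$-good. By Lemma 5, every time in $[(t_1-\varepsilon_{\kappa_*})^+,T]$ is good with a common constant. By Lemma 6, each of these times is $\kappa_*$-good.

The step length is fixed, so after finitely many steps **every $t\in[0,T]$ is $\kappa_*$-good**. Lemma 4 gives existence and uniqueness of the equilibrium. Lemma 6 gives the strict comparison. Iterating (10) gives the stability estimate. This proves Theorem 1. ∎

*Proof of Corollary 2.* Here $D=I$ and $\lambda=\psi\theta+\chi$ is bounded, so Theorem 1 applies.

In the conic case, $u=0$ is the equilibrium starting from $0$. Comparison with it gives $X>0$, and (9) gives the stated bounds on $M=P/X$ and $N=Y/X$. With $\phi=u/X$, Itô's formula gives the equations for $M$ and $N$, and
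$$\Lambda=X\big(M\phi+M\theta+U^M-(N+\mu)\lambda\big).$$
Test (VI) with constants from a countable dense subset of $K$. Since $X,M>0$ and $K$ is a cone, this gives the projection formula. ∎

## 5. Proof of Theorem 3

We construct models with bounded $\chi$ and common bounds on $r$ and $\theta$, in which the second moment of the normalized adjoint process is arbitrarily large. We then choose one of these models at random.

For $K=\mathbb R$ and $\gamma(x)=\mu x$, condition (VI) is the linear equation
$$\theta P+Z=(\theta\psi+\chi)(Y+\mu X). \tag{18}$$
Let $a=\min(\bar r,1)/3$. Let $H>3$ be a constant, to be chosen in Step 1, and let $\mu\ge8H$.

**Step 1: two martingales.** Fix $n\ge1$. Divide $[1,2]$ into $n$ cycles, each consisting of four slots of equal length. In each slot, rescale the increments of $W$ to a standard Brownian motion $(\bar W_s)_{0\le s\le1}$. Let $\tau$ be its exit time from $(-a,a)$. Different slots give independent Brownian motions.

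Define continuous martingales $\psi$ and $g$ on $[1,2]$, starting from $(\psi_1,g_1)=(1+a,H)$. In each slot only one of them moves.

1. $\psi=1+a+\bar W_{s\wedge\tau}$. The slot succeeds if $\tau\le1$ and $\bar W_\tau=a$.
2. $g$ moves from $H$ to $3$ or to $2H-3$, each with probability $1/2$. The slot succeeds if $g$ ends at $3$.
3. $\psi=1+2a+\bar W_{s\wedge\tau}$. The slot succeeds if $\tau\le1$ and $\bar W_\tau=-a$.
4. $g$ moves from $3$ to $H$ with probability $1/(H-2)$, and otherwise to $2$. The slot succeeds if $g$ ends at $H$.

In slots 2 and 4, $g$ is the conditional expectation of a two-valued function of $\bar W_1$. After the first failed slot, both processes stay constant. A successful cycle returns them to $(1+a,H)$.

We have $1\le\psi\le1+3a\le2$, $2\le g\le2H$, and $d\psi=\chi\,dW$ with $|\chi|\le2\sqrt n$. Let $L$ solve
$$dL=gL\,d\psi,\qquad L_1=1.$$
It is a positive martingale with moments of all orders. Since $\langle g,\psi\rangle=0$, the process $gL$ is also a martingale.

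Restricting to the event that all slots succeed, we get $E[L_2^2]\ge q_H^{\,n}$, where
$$q_H=\frac{E\big[e^{2Ha-H^2\tau};\tau\le1,\bar W_\tau=a\big]\;E\big[e^{-6a-9\tau};\tau\le1,\bar W_\tau=-a\big]}{2(H-2)}.$$
The second expectation is positive and independent of $H$. For a Brownian motion on $[0,\infty)$, $Ee^{-H^2\tau}=1/\cosh(\sqrt2Ha)$. By symmetry, the first expectation is therefore at least
$$\tfrac12e^{2Ha}\Big(\frac1{\cosh(\sqrt2Ha)}-e^{-H^2}\Big).$$
Since $2>\sqrt2$, we have $q_H\to\infty$. Fix $H$ with $q_H\ge2$. Then
$$E[L_2^2]\ge2^n. \tag{19}$$

**Step 2: model $n$.** Put
$$\rho=\psi_2,\qquad N=\frac\mu{g_2\rho-1},\qquad\bar\theta=\sqrt{\frac{N-\rho}\mu}.$$
Since $1\le g_2\rho-1\le4H$, we have $\rho\le2\le N\le\mu$. So $\bar\theta\in[0,1]$. Define model $n$ by
$$\theta=\bar\theta\,1_{(2,3]},\qquad r=(\log\rho)\,1_{(3,4]}.$$
Then $0\le r\le\bar r$. On $[1,2]$, $E_t\Phi_{t,4}=E_t\rho$ is the process $\psi$ of Step 1. Outside $[1,2]$, $\chi=0$. Thus model $n$ satisfies (H1)–(H3).

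We now exhibit a solution of (18) on $[1,4]$.

- On $[1,2]$, let $X_t=E_t[L_2/(\rho N)]$, and let $u$ be its martingale integrand.
- On $(2,3]$, let $u=\mu\bar\theta X/N_t$, where $N_t=\rho+\mu\bar\theta^2(3-t)$. Note that $N_2=N$.
- On $(3,4]$, let $u=0$.

This control is square integrable. On $(3,4]$, both sides of (18) vanish.

On $[2,3]$, we have $d(N_tX_t)=\mu\bar\theta X\,dW$ and $N_3X_3=X_4$. Hence $Y_t=N_tX_t$, $P=\rho Y$ and $Z=\rho\mu\bar\theta X$. This gives (18).

On $[1,2]$, the processes $P$ and $Y+\mu X$ are martingales, with terminal values
$$P_2=\rho NX_2=L_2,\qquad Y_2+\mu X_2=\frac{N+\mu}{\rho N}L_2=g_2L_2.$$
Hence $P=L$ and $Y+\mu X=gL$. So $Z=\chi gL$, which is (18).

Denote this control by $u^n$, its process $L$ by $L^{(n)}$, and its initial state $X_1$ by $c_n$. The solution is independent of $\mathcal F_1$, and $c_n$ is a positive constant. By linearity and Section 4.3, the unique solution of $\mathcal P(1,\xi)$ in model $n$ is $\xi u^n/c_n$. It satisfies
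$$P_t=\xi L^{(n)}_t/c_n,\qquad1\le t\le2. \tag{20}$$

**Step 3: mixing.** Let $\mathbf n$ be a function of $W_1$ with $\mathbb P(\mathbf n=n)=2^{-n}$ for $n\ge1$. Set $r=\theta=0$ on $[0,1]$, and use model $\mathbf n$ afterwards.

Suppose this model has an equilibrium $u$. The necessity part of Lemma 4 does not require bounded $\lambda$, so (18) holds. On $[0,1]$ we have $\psi=1+a$ and $\chi=0$. Hence $Z=0$ there, and $P_1=P_0$ is a constant.

For each $n$, the control $1_{\{\mathbf n=n\}}u$ solves $\mathcal P(1,1_{\{\mathbf n=n\}}X_1)$ in model $n$. By (20),
$$X_1=P_0c_{\mathbf n},\qquad P_2=P_0L_2^{(\mathbf n)}.$$
By (19) and independence,
$$E\big[(L_2^{(\mathbf n)})^2\big]\ge\sum_n2^{-n}2^n=\infty.$$
Since $P_2\in L^2$, this forces $P_0=0$. Therefore $X_1=0$, and $x_0=EX_1=0$. ∎

## 6. The other hypotheses

In each of the following four examples there is no equilibrium for any $x_0\ne0$.

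**A nonconvex cone.** In (MV), take $d=2$, $r=0$, $\theta=(1,1)'$, $\gamma(x)=x$ and $K=\{u:u_1u_2=0\}$. The horizon is arbitrary. Here $P=Y$, $\Lambda=Z-X\theta$, and $\mathcal Q(w)\le\frac12(1+\sqrt{2\varepsilon})^2\|w\|^2$. So an equilibrium satisfies (6) with $c_0=\frac12$.

Let $e_t$ be a progressive choice of coordinate vector parallel to $u_t$, and let $e_t^\perp$ be the other coordinate vector. Testing with $v=u+se$ for rational $s$ gives $Z'e=X$. With $M_t=1+T-t$,
$$d(Y-MX)=(Z-Mu)'(e\,dt+dW),\qquad Y_T-M_TX_T=0.$$
Uniqueness for linear BSDEs gives $Z=Mu$. Hence $u=Xe/M$ and $\Lambda=-Xe^\perp$.

Now (6) with $v=Xe^\perp$ gives $X^2(M^{-2}-1)\ge0$. So $X=0$ a.e., and $x_0=0$.

**Nonmonotone $\gamma$.** In (MV), take $d=1$, $K=\mathbb R$, $r=0$, $\theta=1$, $T=2\pi$ and $\gamma_t(x)=x\cos t$. An equilibrium has $P=Y$ and $Z=X\cos t$. With $M_t=1-\sin t$,
$$d(Y-MX)=(Z-Mu)(dt+dW),\qquad Y_T-M_TX_T=0.$$
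Thus $Y=MX$, and $x_0=Y_0=EY_{\pi/2}=0$.

**A two-dimensional state.** Let $e_t=(\cos t,\sin t)'$, and let $\mathbf A$ be the constant matrix with $\dot e_t=\mathbf Ae_t$. On $[0,2\pi]$, consider the unconstrained problem
$$d\mathbf X=(\mathbf A\mathbf X+e_tu)\,dt+e_tu\,dW,\qquad\mathbf X_0=x_0e_0,$$
with cost
$$\tfrac12E_t|\mathbf X_T|^2-\tfrac12|E_t\mathbf X_T|^2-\langle\mathbf X_t,E_t\mathbf X_T\rangle.$$
This is the model of [1] with $G=h=\mu_1=I$. The substitution $\mathbf X_t=X_te_t$ turns it into the preceding example.

**The case $C\ne0$.** Take $dX=u\,dt+(u-X)\,dW$, $K=\mathbb R$, and the mean–variance cost with $\gamma(x)=x$. Choose $T$ so that $1-e^{-T}=\log2$. For every control,
$$P=e^{T-t}X,\qquad Z=e^{T-t}(u-X),\qquad\Lambda=e^{T-t}u-(Y+X).$$
At an equilibrium, $F(t)=E[Y_t+X_t]$ therefore satisfies $\dot F=e^{t-T}F$. Hence $F(T)=2F(0)$. This reads $2Y_0=2(Y_0+x_0)$, so $x_0=0$.

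**Remark on admissibility.** Reference [1] requires $E\int|u|^pdt<\infty$ for some $p>2$. The equilibrium need not lie in that class, even when $r=0$.

To see this, choose a deterministic $f\in L^2(0,1)$ that belongs to no $L^p(0,\varepsilon)$ with $p>2$ and $\varepsilon>0$. On $[0,1]$, let $X_t=\frac12+\int_0^{t\wedge\tau}f\,dW$, where $\tau$ is the exit time of $X$ from $(\frac14,\frac34)$. In (MV), take
$$T=2,\quad K=\mathbb R,\quad r=0,\quad\gamma(x)=x,\quad\theta=(X_1^{-1}-1)^{1/2}1_{(1,2]}.$$
Set $u=f1_{[0,\tau]}$ on $[0,1]$, and $u=\theta X/(1+\theta^2(2-t))$ afterwards.

Then $Y=(1+\theta^2(2-t))X$ on $(1,2]$ and $Y=1$ on $[0,1]$, so $\Lambda=Z-\theta X=0$. Thus $u$ is the unique equilibrium from $x_0=\frac12$, and $E\int|u|^pdt=\infty$ for every $p>2$. This is why we use $\mathbb H^2$.
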